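\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\title{Exact Memory--Rate Tradeoffs for Secure Coded Caching
With Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the zero-error memory--rate tradeoff of secure coded caching
with $K\ge3$ users and $N\ge2$ files. We consider an achievable polygon
and prove that its first and last edges are optimal among all codes
whenever $(N,K)\ne(3,3)$. For two files the polygon comes from a new
code, and the result determines the entire four-user tradeoff. For linear
codes and $N\ge N_0(K)$, we prove that every vertex of the polygon is
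exactly optimal. The inner edges are then also exactly optimal among
linear codes that hide the library from an eavesdropper under constant
demands, as every secure code does under all other demands. The proof
shows that a linear code close to the polygon has a subset-indexed
placement, and uses this structure to remove its own error term. For
arbitrary codes the inner edges remain open.
\end{abstract}

\section{Introduction}

In secure coded caching, a server fills $K$ caches before it sees the
requests. It then sends one broadcast, from which each user obtains its
own file and no information about the others \cite{private}. The basic
problem is to find the least worst-case rate $R$ for each cache size $M$.
Fang, Liu, and Kang recently solved it for three users \cite{three}.
For four or more users, exact values were known at the two ends of the
curve and, for two files, on a short initial interval \cite{ends}.
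We extend the three-user theorem to every number of users. The outer
parts of the curve are determined for arbitrary codes. The inner
vertices are determined for linear codes with a large library.

\subsection{Related Work}

Maddah-Ali and Niesen \cite{man} introduced coded caching with a placement
indexed by subsets of users. Ravindrakumar et al.\ \cite{private} made it
secure by adding secret sharing and delivery keys. Fang et al.\
\cite{ends} found the optimal rate at $M=1$ and the least memory at
$R=1$. For two files they proved the first supporting line and attained
it for $M\le K/(K-1)$. The two-user tradeoff appears in \cite{lift}.

The achievable points that we use for $N\ge3$ are due to
\cite{joint,ends}. The scheme of \cite{joint} shares differences of files
and also hides the demands. Our converse uses successive decoding and
families of broadcasts in which one user varies its request. Both tools
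appear in \cite{three}, and \cite{joint} uses such families for an
optimal high-memory segment under joint file and demand privacy. The
array of broadcasts in Lemma~\ref{lem:grid} is adapted from the converse
of Yu et al.\ \cite[Theorem~4]{yu} for caching without security.

\subsection{Results}

For $N\ge3$ and $(N,K)\ne(3,3)$, we prove that all codes satisfy
\[
 R\ge K-\binom K2\frac{M-1}{N-1},\qquad
 M+\Bigl[\binom K2(N-1)-(K-1)\Bigr](R-1)\ge(N-1)(K-1).
\]
Each bound is tight on a whole edge. The first needs no lower bound on
$N$ in terms of $K$. Thus the exceptional corner found in \cite{three}
for $N=K=3$ has no counterpart on this edge for any other $N,K\ge3$.

For $N=2$, we construct codes at
$\bigl(\frac{K-1}{K-1-t},\frac{K-1}{t+1}\bigr)$ for $0\le t\le K-2$.
With four users this gives the point $(3/2,3/2)$, where the earlier
schemes have rate $11/6$, and it completes the tradeoff.

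For linear codes and large $N$, we prove that all the points
$\bigl(1+\frac{(N-1)t}{K-t},\frac K{t+1}\bigr)$ with $t\le K-2$ are
optimal, with no error term. The edges between them are optimal if
constant demands are masked. Without masking, they are optimal to within
$1/3+O(1/N)$ of a file of memory.

\subsection{Proof Ideas}

At low memory, we let $N-1$ consecutive users request distinct files and
slide this window along the users. Security limits the correlation of
the caches at each position. Averaging over positions cancels all
information terms except the one for the full set of users. Demands
with two deviating users control that last term.

For linear codes, we try to split each broadcast into one part per user.
An exact split gives a dimension inequality whose equality cases include
two adjacent vertices. An inexact split, with defect $\theta$, gives the
same inequality with error $O(\theta/N)$. If a code lies on or below the
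edge, then this inequality is almost tight. Near-equality forces a
subset-indexed placement, which in turn gives a split with a smaller
defect. For large $N$ the defect must therefore vanish.

\section{Model and Exact Boundary}

We use the model of \cite{three} with $K\ge3$ users. The files
$W_1,\ldots,W_N$ are independent and uniform, each with entropy $F$.
The caches $Z_k$ and the broadcasts $X_{\bm d}$, $\bm d\in[N]^K$, are
functions of the files and of independent server randomness. Every user
$k$ and every demand $\bm d$ must satisfy
\[
 H(W_{d_k}\mid Z_k,X_{\bm d})=0,\qquad
 I(W_{[N]\setminus\{d_k\}};Z_k,X_{\bm d})=0 .
\]
A pair $(M,R)$ is achievable if, for every $\eta>0$, some such code has
caches of at most $(M+\eta)F$ bits and broadcasts of at most $(R+\eta)F$
bits. The least achievable rate is $R^\star_{N,K}(M)$.

A code is \emph{linear} if the files and the randomness are uniform
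vectors over a finite field and all encoders are linear. It is
\emph{masked} if $X_{\bm d}$ is independent of the library also when all
entries of $\bm d$ are equal. For other demands this independence is
automatic (Lemma~\ref{lem:basic}).

\subsection{Exact Boundary}

For $0\le t\le K-2$, put
\begin{equation}\label{eq:vertices}
 (M_t,R_t)=
 \begin{cases}
 \bigl(1+\frac{(N-1)t}{K-t},\ \frac K{t+1}\bigr),&N\ge3,\\[1mm]
 \bigl(\frac{K-1}{K-1-t},\ \frac{K-1}{t+1}\bigr),&N=2.
 \end{cases}
\end{equation}
For $N\ge3$, add the vertex $(M_{K-1},R_{K-1})=((N-1)(K-1),1)$. Let
$\bar R(M)$ be the polygon through these vertices, continued at rate one.

\begin{theorem}[Arbitrary Codes]\label{thm:general}
Let $K\ge3$ and $N\ge2$. Then $R^\star_{N,K}(M)\le\bar R(M)$ for $M\ge1$,
with equality in the following ranges.
\begin{enumerate}[label=(\alph*)]
\item If $(N,K)\ne(3,3)$ and $1\le M\le M_1$, then
\[
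 R^\star_{N,K}(M)=
 \begin{cases}
 K-\binom K2\frac{M-1}{N-1},&N\ge3,\\[1mm]
 K-1-\binom{K-1}2(M-1),&N=2.
 \end{cases}
\]
\item If $N\ge3$ and $M\ge1+(N-1)(K-2)/2$, or if $N=2$ and
$M\ge(K-1)/2$, then
\[
 R^\star_{N,K}(M)=\max\left\{1,\
 1+\frac{(N-1)(K-1)-M}{\binom K2(N-1)-(K-1)}\right\}.
\]
\end{enumerate}
In particular, $R^\star_{2,4}(M)=\max\{6-3M,\ 2-M/3,\ 1\}$ for $M\ge1$.
\end{theorem}

For $K=3$ and $N\ne3$, the two ranges cover all $M\ge1$ and recover the
theorem of \cite{three}. For $K=4$, every vertex lies in one of them.

Now let $N\ge3$, $2\le a\le K-2$, and $b=K-a$. The inner edge from vertex
$a-1$ to vertex $a$ lies on the line
$\binom{a+1}2(R-1)+\binom{b+1}2\frac{M-1}{N-1}=ab$.

\begin{theorem}[Linear Codes]\label{thm:linear}
For every $K\ge4$ there are constants $N_0$ and $C$ such that the
following hold for all $N\ge N_0$.
\begin{enumerate}[label=(\alph*)]
\item For $0\le t\le K-1$, the optimal rate of linear codes at memory
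$M_t$ is $R_t$.
\item For $1\le M\le M_{K-2}$, the optimal rate of masked linear codes
is $\bar R(M)$.
\item For $2\le a\le K-2$ and $b=K-a$, every linear code satisfies
\[
 \binom{b+1}2(M-1)+\binom{a+1}2(N-1)(R-1)\ge ab(N-1)-1-\frac CN .
\]
\end{enumerate}
\end{theorem}

By (c), a linear code can save at most $\frac2{b(b+1)}+O(1/N)$ files of
memory on an inner edge. We do not optimize $N_0$.

\section{Independence and Recovery Identities}

Run one independent copy of a code for each permutation of the files and
of the users \cite{tian,three}. This preserves $(M,R)$, linearity, and
masking. In the resulting code, a relabeling only permutes the copies.
Entropies are therefore invariant under relabeling. For a linear code,
so are the dimensions of all sums and intersections of its row spaces.

The converses are proved for such a finite symmetric code and then pass
to the closure. We take $F=1$ and lower $M$ and $R$ to $H(Z_k)$ and
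$\max_{\bm d}H(X_{\bm d})$. Throughout,
\[
 n=N-1,\qquad \mu=M-1,\qquad \eps=R-1 .
\]
The following facts are from \cite{three,joint}.

\begin{lemma}[Basic Identities]\label{lem:basic}
The tuple $W_{[N]\setminus\{d_k\}}$ is independent of
$(Z_k,X_{\bm d},W_{d_k})$. Each cache is independent of the library, and
so is $X_{\bm d}$ for nonconstant $\bm d$. Moreover,
$H(X_{\bm d}\mid Z_k,W_{d_k})\le\eps$. If $X_{\bm d}$ is independent of
the library, then $H(Z_k\mid X_{\bm d},W_{d_k})\le\mu$.
\end{lemma}

\begin{proof}
The first claim follows from decoding and security. It shows that the law
of $(Z_k,X_{\bm d})$ given the library depends only on $W_{d_k}$. A law
that depends only on one file, and also only on another, is constant.
This proves the second claim. Finally,
$H(X_{\bm d}\mid Z_k)=1+H(X_{\bm d}\mid Z_k,W_{d_k})$, and the same
identity holds with the cache and the broadcast exchanged.
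\end{proof}

In particular, $\mu\ge0$ and $\eps\ge0$.

\section{Constructions}\label{sec:codes}

Let $\Lambda^j$ be the $j$th exterior power of $\mathbb F^K$, with
standard basis vectors $e_1,\ldots,e_K$, and put $u=\sum_ke_k$. Let
$\iota_k$ be contraction with the $k$th coordinate. Contractions
anticommute, $\iota_k^2=0$, and
$\iota_k(v\wedge y)=v_ky-v\wedge\iota_ky$ for a vector $v$. Hence
\begin{equation}\label{eq:recover}
 u\wedge w=0\quad\Longrightarrow\quad w=u\wedge\iota_kw .
\end{equation}
To prove security, we match each change of the unrequested files by a
translation of the randomness that leaves the user's observation fixed.

\subsection{A General Library}

We give a short linear version of the schemes in \cite{joint,ends}. Files
lie in $u\wedge\Lambda^t$, which has dimension $\binom{K-1}t$. Put
$Y_1=0$. For $i\ge2$, draw $Y_i\in\Lambda^t$ uniformly subject to
$u\wedge Y_i=W_i-W_1$. Draw a uniform key $S\in\Lambda^{t+1}$, and set
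\[
 Z_k=(\iota_kS,\iota_kY_2,\ldots,\iota_kY_N),\qquad
 X_{\bm d}=S+W_1+\sum_je_j\wedge Y_{d_j}.
\]
Since $X_{\bm d}=S+W_{d_k}+\sum_{j\ne k}e_j\wedge(Y_{d_j}-Y_{d_k})$, user
$k$ obtains $\iota_kW_{d_k}$ from $\iota_kX_{\bm d}$ and its cache. It
then decodes by \eqref{eq:recover}.

Suppose that the files change by $(w_i)$ with $w_{d_k}=0$. Translate by
\[
 \Delta Y_i=\iota_k(w_i-w_1),\qquad
 \Delta S=-\sum_{j\ne k}e_j\wedge(\Delta Y_{d_j}-\Delta Y_{d_k}).
\]
All these terms are killed by $\iota_k$, so $(Z_k,X_{\bm d})$ is
unchanged. A cache has $\binom{K-1}t+n\binom{K-1}{t-1}$ symbols and a
broadcast has $\binom K{t+1}$. This gives \eqref{eq:vertices} for $N\ge3$,
and the key makes the code masked. For $t=K-1$, the map $\iota_k$ is
injective on $\Lambda^K$, so $\Delta S=0$. The key can then be dropped,
which gives $(n(K-1),1)$.

\subsection{Two Files}

Work over $\mathbb F_p$ with $p\ge K$ prime, and let
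$c=(1,\ldots,1,1-K)$. The entries of $c$ sum to zero, while
$c(Q)=\sum_{k\in Q}c_k\ne0$ for every nonempty proper $Q\subset[K]$. Put
$\iota_0=\sum_kc_k\iota_k$ and $\beta(s)=u\wedge\iota_0s$. Files lie in
\[
 \beta(\Lambda^{t+1})=u\wedge\Lambda^t(\ker c),
\]
which has dimension $\binom{K-2}t$ because $u\in\ker c$. Every $w$ in
this space satisfies $\iota_0w=0$ and $u\wedge w=0$. Therefore
\begin{equation}\label{eq:beta}
 \beta(w)=0,\qquad \beta(v\wedge\iota_kw)=(c\cdot v)\,w .
\end{equation}

Draw $s\in\Lambda^{t+1}$ uniformly subject to $\beta(s)=W_2-W_1$, and
store $Z_k=\iota_ks$. For a nonconstant demand, let $Q$ be the set of
users requesting $W_2$. Put $\gamma=1/c(Q)$ and
$v=\gamma\sum_{k\in Q}e_k$, so that $c\cdot v=1$. Transmit
\[
 X=v\wedge(s-\gamma W_1).
\]
User $k$ computes
$\iota_kX+v\wedge Z_k=v_k(s-\gamma W_1)+\gamma\,v\wedge\iota_kW_1$. By
\eqref{eq:beta}, applying $\beta$ gives $v_k(W_2-W_1)+\gamma W_1$, which
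equals $\gamma W_{d_k}$.

If $k\notin Q$ and $W_2$ changes by $w$, take $\Delta s=v\wedge\iota_kw$.
If $k\in Q$ and $W_1$ changes by $w$, take
$\Delta s=\gamma w-v\wedge\iota_kw$. In both cases the constraint on
$\beta(s)$ is preserved, and $Z_k$ and $X$ are unchanged. It also follows
that each cache is independent of the library. A constant demand can
therefore be served by sending the file itself.

A cache has $\binom{K-1}t$ symbols and a broadcast has at most
$\binom{K-1}{t+1}$. This gives \eqref{eq:vertices} for $N=2$. Memory
sharing attains $\bar R$ for every $N$.

\section{The Low-Memory Bound}\label{sec:low}

For $j\in[K]$ and $i\in[n]$, define
\[
 T_j=jM-H(Z_{[j]}\mid W_1),\qquad
 q_{i,j}=I(W_{i+1};Z_{[j]}\mid W_{[i]}),\qquad
 I_j=\sum_{i=1}^nq_{i,j}.
\]
Then $T_1=0$, $T_j\ge0$, and $H(Z_{[j]}\mid W_{[N]})=jM-T_j-I_j$. Since
the files are independent and symmetric, $q_{i,j}$ is nondecreasing in
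$i$. For $0\le r\le n$, put $s=\min\{r,j-1\}$ and
\[
 p_r(j)=T_{j-s}+\sum_{i=1}^sq_{i,j-s+i}.
\]

\subsection{A Window of Distinct Requests}

\begin{lemma}[Window Inequalities]\label{lem:window}
For $1\le r\le n$ and $2\le j\le K$,
\[
 T_j+I_j\le(j-1)\mu+p_r(j),\qquad K-R\le p_r(K).
\]
\end{lemma}

\begin{proof}
Let user $j-s+i$ request $W_{i+1}$ for $i\in[s]$, and let all other users
request $W_1$. Call the broadcast $X$. By Lemma~\ref{lem:basic},
\[
 I(X;Z_{2:j-s}\mid Z_1,W_1)\ge(j-s-1)M-T_{j-s}-(j-s-1)\mu
 =j-s-1-T_{j-s}.
\]
For $i\in[s]$, conditioning on the next cache and decoding give
\[
 H(X\mid Z_{[j-s+i-1]},W_{[i]})
 \ge1-q_{i,j-s+i}+H(X\mid Z_{[j-s+i]},W_{[i+1]}).
\]
Adding these bounds yields
\[
 H(X\mid Z_1,W_1)\ge j-1-p_r(j)+H(X\mid Z_{[j]},W_{[N]}).
\]
The left side is at most $R-1$, which proves the second claim. By the
security of user 1, it also equals $H(X\mid Z_1,W_{[N]})$. Hence
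\[
 (j-1)M-T_j-I_j=H(Z_{2:j}\mid Z_1,W_{[N]})
 \ge I(X;Z_{2:j}\mid Z_1,W_{[N]})\ge j-1-p_r(j).\qedhere
\]
\end{proof}

\begin{lemma}[Sliding the Window]\label{lem:slide}
Let $\tau=\min\{T_{K-1},\binom{K-1}2\mu/n\}$. Then $K-R\le\tau+I_K/n$.
\end{lemma}

\begin{proof}
Put $\Psi_j=\sum_{r=0}^{n-1}p_r(j)$, so that $\Psi_1=0$. For $r\ge1$ and
$j\ge2$,
\[
 p_r(j)=p_{r-1}(j-1)+q_{s,j}\le p_{r-1}(j-1)+q_{r,j}.
\]
Thus $\sum_{r=1}^np_r(j)\le\Psi_{j-1}+I_j$. Lemma~\ref{lem:window} gives
$p_0(j)-p_n(j)\le(j-1)\mu-I_j$. The sum of these two inequalities is
$\Psi_j\le\Psi_{j-1}+(j-1)\mu$. Consequently,
\[
 n(K-R)\le\sum_{r=1}^np_r(K)\le\Psi_{K-1}+I_K\le\binom{K-1}2\mu+I_K .
\]
Also, $K-R\le p_1(K)=T_{K-1}+q_{1,K}\le T_{K-1}+I_K/n$.
\end{proof}

For $N=2$ we have $I_K\le1$, so
\begin{equation}\label{eq:lowtwo}
 R\ge K-1-\binom{K-1}2\mu ,
\end{equation}
which is the bound of \cite{ends}.

\subsection{Information in All the Caches}

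\begin{lemma}[Two Deviating Users]\label{lem:two}
For $N\ge3$,
\[
 \frac{n-1}n\,I_K\le(K-1)\mu-\frac2{K-2}\,T_{K-1}.
\]
\end{lemma}

\begin{proof}
Put $\kappa_j=T_{j+1}-T_j=I(Z_{j+1};Z_{[j]}\mid W_1)$. Fix
$j\in[K-2]$ and let $j'=K-1-j$. Partition the users $2,\ldots,K$ into two
users $l,l'$ and two groups $G,G'$ of sizes $j-1$ and $j'-1$. Let $l$ and
$l'$ request $W_2$, and let all others request $W_1$. Call the broadcast
$X$. The tuple $O=(Z_1,X,W_1)$ is independent of $W_{2:N}$. Hence
\[
 I_K-q_{1,K}=I(W_{3:N};Z_{[K]}\mid W_1,W_2)
 \le H(Z_G,Z_l\mid O,W_2)+H(Z_{G'},Z_{l'}\mid O,W_2).
\]
User $l$ decodes $W_2$, so
\begin{align*}
 H(Z_G,Z_l\mid O,W_2)&=H(Z_G,Z_l\mid O)-1\\
 &\le(j-1)\mu+H(Z_l\mid Z_1,Z_G,W_1)-1=j\mu-\kappa_j .
\end{align*}
The other term is at most $j'\mu-\kappa_{j'}$. Now average over $j$, and
use $\sum_{j=1}^{K-2}\kappa_j=T_{K-1}$ and $q_{1,K}\le I_K/n$.
\end{proof}

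Lemmas~\ref{lem:slide} and~\ref{lem:two} give
\[
 K-R\le\tau+\frac1{n-1}\Bigl((K-1)\mu-\frac{2\tau}{K-2}\Bigr).
\]
The coefficient of $\tau$ is nonnegative exactly when $(N-2)(K-2)\ge2$.
For $N,K\ge3$, this fails only at $N=K=3$. In every other case we may
raise $\tau$ to $\binom{K-1}2\mu/n$ and obtain
\begin{equation}\label{eq:low}
 K-R\le\binom K2\frac\mu n .
\end{equation}
For $N=K=3$, using $\tau\ge0$ instead gives the bound $2M+R\ge5$ of
\cite{three}.

\section{High-Memory Converse}

\begin{lemma}[Chained Stars]\label{lem:high}
For $N\ge2$, $\ M+\bigl[\binom K2n-(K-1)\bigr]\eps\ge(K-1)n$.
\end{lemma}

\begin{proof}
Let $X_{k,i}$ be the broadcast when user $k$ requests $W_i$ and all others
request $W_1$. Put $\mathcal A_k=(X_{k,2},\ldots,X_{k,N})$,
$\mathcal A_{<k}=(\mathcal A_1,\ldots,\mathcal A_{k-1})$, and
$O=(W_1,X_{1,2})$. For $k\ge2$, user $k$ requests $W_1$ throughout
$\mathcal A_{<k}$. One of these broadcasts is already in $O$, so
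\[
 H(\mathcal A_{<k}\mid Z_k,O)\le h_k:=((k-1)n-1)\eps .
\]
The security of user 1 gives
$H(\mathcal A_1\mid O)\ge H(W_{3:N}\mid Z_1,O)=n-1$. For $2\le k<K$, the
tuple $W_{2:N}$ is independent of $(Z_k,O)$. Therefore
\[
 H(\mathcal A_k\mid\mathcal A_{<k},O)
 \ge H(W_{2:N}\mid Z_k,\mathcal A_{<k},O)\ge n-h_k .
\]
On the other hand,
$H(\mathcal A_{<K}\mid O)\le H(Z_K\mid O)+h_K\le\mu+h_K$. Comparing the
two sides gives $\mu+\sum_{k=2}^Kh_k\ge(K-1)n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Section~\ref{sec:codes} attains $\bar R$. The lines \eqref{eq:lowtwo} and
\eqref{eq:low} pass through vertices $0$ and $1$ for $N=2$ and $N\ge3$,
respectively. The line of Lemma~\ref{lem:high} passes through the last
two vertices, and $R\ge1$ always holds. For $(N,K)=(2,4)$, the polygon
has only these two edges.
\end{proof}

\section{A Dimension Inequality and Its Equality Structure}

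Fix $a,b\ge2$ and put $L=a+b\le K$. Dimensions may be measured in any
fixed unit.

\begin{definition}
An \emph{$(r,m,\eps)$-system} consists of finite-dimensional spaces $X$
and $U$ and, for $k\in[L]$, subspaces $X_k\subseteq X$,
$U_k\subseteq U$ and linear maps $P_k:X\to U$, such that
\[
 P_lX_k\subseteq U_k\ \ (l\ne k),\qquad
 \dim\frac{P_kX_k+U_k}{U_k}\ge r,\qquad
 \dim U_k\le m,\qquad \dim X/X_k\le\eps .
\]
Its \emph{slack} is $\sigma=\binom{a+1}2\eps+\binom{b+1}2m-ab\,r$.
\end{definition}

\subsection{The Grid Inequality}

\begin{lemma}[Grid Inequality]\label{lem:grid}
Every system has $\sigma\ge0$. If, for $k=1$ only, $r$ is replaced by
$r-r'$ and the bound on $\dim U_k$ is dropped, then $\sigma\ge-r'$.
\end{lemma}

\begin{proof}
For $v\in[b]$ and $j\in[a]$, consider the map $X\to U^{\oplus v}$ given by
\[
 x\longmapsto(P_{j+v-1}x,\ P_{j+v-2}x,\ \ldots,\ P_jx).
\]
Let $S^v_j$ be the sum of the images of the first $j$ of these maps, with
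$S_0^v=0$. Let $G^v_j$ be the dimension of $S_j^v$ modulo
$U_{j+v}^{\oplus v}$, with $G^0_j=0$.

Put $l=j+v-1$ and work modulo $U_l^{\oplus v}$. Deleting the first
coordinate maps $S^v_j$ onto $S^{v-1}_j$. The kernel contains the image
of $X_l$, which is $(P_lX_l,0,\ldots,0)$. Hence
\begin{align}
 \dim S_j^v-\dim S_{j-1}^v
 &\ge\dim\frac{S_j^v+U_l^{\oplus v}}{U_l^{\oplus v}}-G^v_{j-1}
 \label{eq:g1}\\
 &\ge r+G_j^{v-1}-G^v_{j-1}.\label{eq:g2}
\end{align}
Also,
\begin{equation}\label{eq:g3}
 \dim S_a^v\le v\dim U_{a+v}+G_a^v\le vm+G^v_a .
\end{equation}
Summing over $j$ gives $vm\ge ar+\sum_{j=1}^a(G_j^{v-1}-G_j^v)$. Summing
over $v$ gives $\binom{b+1}2m\ge ab\,r-\sum_jG_j^b$. Each of the $j$ maps
that define $S_j^b$ sends $X_{j+b}$ into $U_{j+b}^{\oplus b}$, so
$G_j^b\le j\eps$. This proves $\sigma\ge0$. The rank condition for $k=1$
was used only at $v=j=1$, and $\dim U_1$ was not used.
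\end{proof}

\subsection{Near-Equality}

From now on, constants in $O(\cdot)$ depend only on $K$. At a given
\emph{error level} $\delta$, write $A\lesssim A'$ for subspaces if
$\dim(A+A')/A'=O(\delta)$, and $A\approx A'$ if this holds in both
directions. For numbers, $\approx$ means a difference of $O(\delta)$. For
maps, it means a difference of rank $O(\delta)$. These relations are
preserved by a bounded number of sums, intersections, images, and
compositions.

\begin{lemma}[Rigidity]\label{lem:rigid}
Every system has independent subspaces $U^T\subseteq U$, indexed by the
sets $T\subseteq[L]$ with $|T|\in\{a-1,a\}$, such that at error level
$\sigma$, for all $k$,
\[
 U_k\approx\bigoplus_{T\ni k}U^T,\qquad
 P_kX_k+U_k\approx\bigoplus_TU^T,\qquad
 \dim U_k\approx m,\qquad \sum_T\dim U^T\approx r+m .
\]
\end{lemma}

\begin{proof}
\emph{Projections.} Put $A_k=P_kX$. Each inequality in the preceding proof
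has a gap of at most $\sigma$, for every numbering of the users. Take
$v=1$, so that $S_j^1=A_1+\cdots+A_j$. The gap in \eqref{eq:g1} is
$\dim(S^1_j\cap U_j)-\dim(S^1_{j-1}\cap U_j)$. The cases $j=1,2$ of
\eqref{eq:g1}--\eqref{eq:g2} give, for all $k\ne l$,
\[
 A_k\cap U_k\approx0,\qquad \dim A_k\approx r,\qquad
 A_l\lesssim A_k+U_k,\qquad (A_k+A_l)\cap U_k\lesssim A_l .
\]
Put $U^\circ=\sum_lA_l$. By \eqref{eq:g3}, $U_k\lesssim U^\circ$ and
$\dim U_k\approx m$. Hence $U^\circ\approx A_k+U_k\approx P_kX_k+U_k$ and
$\dim U^\circ\approx r+m$. Choose a projection $\Pi_k$ of $U^\circ$ onto
$A_k$ with $\ker\Pi_k\approx U_k$. Then
$(1-\Pi_k)A_l\lesssim(A_k+A_l)\cap U_k$, so
\begin{equation}\label{eq:inv}
 \Pi_kA_l\lesssim A_l,\qquad
 \dim(A_k\cap A_l)\approx r-\dim(A_l\cap U_k).
\end{equation}

\emph{Counting.} For $J\subseteq[L]$, let $A_J=\bigcap_{l\in J}A_l$, with
$A_\emptyset=U^\circ$. Put
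$\nu_J=\dim\bigl(A_J/\sum_{k\notin J}A_{J\cup\{k\}}\bigr)$. Applying
$\Pi_k$ and \eqref{eq:inv} shows that intersection with $A_k$ distributes
over sums of the $A_J$, up to $\approx$. Inclusion--exclusion and
M\"obius inversion then give $\dim A_I\approx\sum_{J\supseteq I}\nu_J$.
The nonnegative number $Q=\sum_J\nu_J(|J|-b)(|J|-b-1)$ thus satisfies
\[
 Q\approx\sum_{k\ne l}\dim(A_k\cap A_l)-2bLr+b(b+1)(r+m),
\]
where the sum is over ordered pairs.

The transposed maps $P_k^*:U^*\to X^*$, with the subspaces $U_k^\perp$
and $X_k^\perp$, form an $(r,\eps,m)$-system. With $a$ and $b$ exchanged,
it has the same slack. Put $A_k^*=P_k^*U^*$. The same argument gives a
nonnegative number
\[
 Q^*\approx\sum_{k\ne l}\dim(A^*_k\cap A^*_l)-2aLr+a(a+1)(r+\eps).
\]
We have $\dim(A_l^*\cap X_k^\perp)=\dim A_l-\dim P_lX_k$. By
\eqref{eq:inv} for the transposed system,
$\dim(A_k^*\cap A_l^*)\approx\dim P_lX_k\le\dim(A_l\cap U_k)$. Hence
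$\dim(A_k\cap A_l)+\dim(A_k^*\cap A_l^*)\le r+O(\sigma)$, and
\[
 Q+Q^*\le L(L-1)r-2L^2r+b(b+1)(r+m)+a(a+1)(r+\eps)+O(\sigma)
 =2\sigma+O(\sigma).
\]
Thus $\nu_J\approx0$ unless $|J|\in\{b,b+1\}$. It follows that
$U^\circ\approx\sum_{|J|=b}A_J$, and that $A_J\approx0$ for $|J|\ge b+2$.

\emph{Commutation.} Let $k\ne l$ and $|J|=b$. If $k\in J$ or $l\in J$,
then \eqref{eq:inv} gives $\Pi_k\Pi_l\approx\Pi_l\Pi_k$ on $A_J$.
Otherwise both products map $A_J$, up to $\lesssim$, into
$A_{J\cup\{k,l\}}\approx0$. So $\Pi_k\Pi_l\approx\Pi_l\Pi_k$ on
$U^\circ$. The maps $\prod_{k\in T}(1-\Pi_k)\prod_{l\notin T}\Pi_l$ are
therefore, up to $\approx$, orthogonal projections with sum $1$ and ranks
$\nu_{[L]\setminus T}$. Discard those with $|T|\notin\{a-1,a\}$. Shrink
the remaining images by $O(\sigma)$ to make them independent, and call
them $U^T$.
\end{proof}

\section{The Converse for Linear Codes}

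Identify each variable of a symmetric linear code with its row space, and
measure dimensions in file lengths. We work modulo $W_1$ and put
$W=W_2\oplus\cdots\oplus W_N$. For each nonconstant demand, decoding
provides a subspace $X_{\bm d,k}\subseteq X_{\bm d}\cap(Z_k+W_{d_k})$ of
dimension $1$, and hence of codimension at most $\eps$ in $X_{\bm d}$.
If $d_k\ne1$, we choose it so that projection along $Z_k$ is a bijection
$D_k:X_{\bm d,k}\to W_{d_k}$.

We call users $1,\ldots,L$ \emph{active} and fix a broadcast $B$, in one
of three settings.
\begin{enumerate}[label=(\Alph*)]
\item $L=K-1$, $B=X_{(1,\ldots,1,2)}$, and $\lambda=0$.
\item $L=K$, the code is masked, $B=X_{(1,\ldots,1)}$, and $\lambda=0$.
\item $L=K$, $B=X_{(2,1,\ldots,1)}$, and $\lambda=1$.
\end{enumerate}
By Lemma~\ref{lem:basic}, each active user satisfies
\begin{equation}\label{eq:base}
 \dim(Z_k+B)/B\le\mu,\qquad W\cap(Z_k+B)=0 .
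\end{equation}
The one exception is user 1 in (C), for which the right sides are $\mu+1$
and $W_2$.

\begin{proposition}\label{prop:linear}
Let $a,b\ge2$ with $a+b=L$, and put
$\sigma_0=\binom{a+1}2\eps+\binom{b+1}2\mu/n-ab$. If $n$ is large enough
in terms of $K$, then $\sigma_0\ge0$ in settings (A) and (B), and
$\sigma_0\ge-1/n-O(1/n^2)$ in setting (C).
\end{proposition}

The proof takes the next three subsections. Assume that $\sigma_0\le0$.
Then $\eps=O(1)$, and so $\dim B=O(1)$.

\subsection{Two Defects}

Fix an active user $k$, a file $i\ge2$, and a set
$I\subseteq\{2,\ldots,N\}\setminus\{i\}$. Write $W_I=\sum_{j\in I}W_j$.
A \emph{separator} is a linear map $\Theta$ of the ambient space into
itself such that $\Theta Z_l\subseteq Z_l$ for all active $l$ and
$\Theta W_I=0$. Its defect is the dimension of $(1-\Theta)W_i$ modulo
$Z_k$. Let $\theta$ be the least number such that a separator of defect
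at most $\theta$ exists for all $k$, $i$, and $I$ with $|I|\le2n/3$.
The zero map shows that $\theta\le1$.

For $J\subseteq[L]\setminus\{k\}$, suppressing $k$, define
\[
 E_J=W\cap\Bigl(Z_k+\sum_{l\in J}Z_l+B\Bigr),\qquad
 E_{J,i}=\sum_{l\in J}W_i\cap(Z_k+Z_l).
\]
We write $E_l$ and $E_{l,i}$ when $J=\{l\}$. Clearly
$\bigoplus_iE_{J,i}\subseteq E_J$. Let $\zeta\ge0$ be the maximum over
$k$ and $J$ of $\frac1n\dim E_J-\dim E_{J,i}$. By symmetry, it does not
depend on $i$. We claim that
\begin{equation}\label{eq:background}
 \dim W_i\cap\Bigl(Z_k+\sum_{l\in J}Z_l+W_I\Bigr)
 \le\frac{\dim E_J}n+\frac{|I|}{n-|I|}\,\zeta .
\end{equation}
Indeed, the left side is a nondecreasing function $q(|I|)$ of $|I|$
alone. The chain rule gives $\sum_{j=0}^{n-1}q(j)\le\dim E_J$, and
$q(0)\ge\frac1n\dim E_J-\zeta$. These two facts imply
\eqref{eq:background}.

Our error level is
\[
 \delta=(\theta+\zeta+\lambda)/n .
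\]
We will show that $\theta$ and $\zeta$ are both $O(\delta)$.

\subsection{From the Code to a System}

Split the files $2,\ldots,N$ into two halves. For each active $l$, form a
list of $n$ demands in which user $l$ requests each of these files once.
While $d_l$ runs through one half, the other active users request fixed
distinct files from the other half. An inactive user requests $W_1$.

Apply all $n!$ permutations of the files $2,\ldots,N$ to this list. In
the resulting $n\cdot n!$ demands, every assignment of distinct files
from $2,\ldots,N$ to the active users occurs equally often. The multiset
of demands is therefore the same for every $l$. Let $X$ be the external
direct sum of $X_{\bm d}$ over this multiset, and let $X_k$ be the direct
sum of the $X_{\bm d,k}$. Let $U$ be the direct sum of $n!$ copies of the
ambient space modulo $B$, one for each permutation.

We define $P_l$ on the summands that belong to one permuted list. For
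each half and each active $k\ne l$, take a separator $\Theta_k$ for user
$k$ and its fixed file $d_k$. Choose its set $I$ to consist of all files
requested by the other active users in that half of the list. For large
$n$, this set has at most $2n/3$ elements. Let $P_l$ send
$x\in X_{\bm d}$ to
\[
 x-\sum_{k\ne l}\Theta_kx
\]
in the copy that belongs to the permutation.

Write $x\in X_{\bm d,k}$ as $z+w$ with $z\in Z_k$ and $w\in W_{d_k}$.
Every separator preserves $Z_k$, and those of the other users kill $w$.
Hence $P_lx\in Z_k+(1-\Theta_k)w$ if $k\ne l$, and $P_lx\in Z_l+w$ if
$k=l$. In each copy, let $U_k$ be $Z_k$ plus the at most $2L$ spaces
$(1-\Theta_k)W_{d_k}$ that occur there. This enlarges $Z_k$ by at most
$2L\theta$.

Divide all dimensions in $X$ and $U$ by $n\cdot n!$. By \eqref{eq:base},
we have built a system with
\begin{equation}\label{eq:system}
 r=1-\frac{2L\theta}n,\qquad m=\frac{\mu+2L\theta}n ,
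\end{equation}
except that in (C) the rank and memory bounds of user 1 are worse by
$1/n$. Weakening $r$ and $m$ by $\lambda/n$ gives a system in all three
settings. Its slack is $\sigma_0+O(\delta)$ and is nonnegative by
Lemma~\ref{lem:grid}. Since $\sigma_0\le0$, both the slack and $\sigma_0$
are $O(\delta)$.

Apply Lemma~\ref{lem:rigid}, and use a superscript $\oplus$ for the direct
sum over the $n!$ copies. At level $\delta$ we have
\[
 Z_k^\oplus\approx\bigoplus_{T\ni k}U^T,\qquad
 W^\oplus+Z_k^\oplus\approx\bigoplus_TU^T,\qquad
 W^\oplus\cap Z_k^\oplus\approx0 .
\]
Up to $O(\delta)$, each $\dim U^T$ is an alternating sum of dimensions of
intersections of the $Z_l^\oplus$. These dimensions are symmetric in the
active users in (A) and (B). In (C) they are symmetric up to
$O(\dim B/n)=O(\delta)$. Thus $\dim U^T\approx u_{|T|}$ for two numbers
$u_{a-1},u_a$. With $t$ ranging over $\{a-1,a\}$,
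\[
 1\approx\sum_tu_t\binom{L-1}t,\qquad
 \frac\mu n\approx\sum_tu_t\binom{L-1}{t-1}.
\]
Both values of $t$ satisfy
$\binom{a+1}2\binom{L-1}{t+1}+\binom{b+1}2\binom{L-1}{t-1}
=ab\binom{L-1}t$. Since $\sigma_0\approx0$, we obtain
\begin{equation}\label{eq:eps}
 \eps\approx\sum_tu_t\binom{L-1}{t+1}.
\end{equation}

Projection along $Z_k^\oplus$ identifies $W^\oplus$, up to $\approx$,
with $\bigoplus_{T\not\ni k}U^T$. It identifies $E_J^\oplus$ with the sum
of those $U^T$ for which $T$ meets $J$. We call this coordinate
configuration the \emph{model}. All the copies are identical. Hence any
subspace formed from the $E_J$ by boundedly many sums and intersections
has $n$ times its dimension in the model, up to $O(n\delta)$.

\subsection{From the Structure to Better Separators}

Fix an active user $k$, a file $i\ge2$, and a set $T_0\not\ni k$ of $a$
active users. List the other active users as $k_1=k,k_2,\ldots,k_b$. Let
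them request distinct files $i_1=i,i_2,\ldots,i_b$, all different from
$1$, and let everyone else request $W_1$. In this subsection, $X_l$
denotes $X_{\bm d,l}$ for this demand.

Take $l\in T_0$ and add $X_{k_1},\ldots,X_{k_b}$ to $X_l$ one at a time.
If $x\in X_{k_s}$ already lies in the current sum, then
\[
 D_{k_s}x\in W_{i_s}\cap
 \Bigl(Z_{k_s}+Z_l+\sum_{j<s}(Z_{k_j}+W_{i_j})\Bigr).
\]
Apply \eqref{eq:background} with $|I|=s-1$, where its last term is
$O(\zeta/n)=O(\delta)$. By the model, step $s$ raises the dimension by at
least $f_s-O(\delta)$, where $f_s=\sum_tu_t\binom{L-1-s}t$. Now
\[
 \sum_{s=1}^bf_s=\sum_tu_t\binom{L-1}{t+1}\approx\eps
\]
by \eqref{eq:eps}, while the total increase is at most $\eps$. So each
step raises the dimension by $f_s+O(\delta)$. The first step gives
$\dim(X_k\cap X_l)\approx1-f_1\approx\frac1n\dim E_l$.

We have $D_k(X_k\cap X_l)\subseteq E_{l,i}$ and
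$\dim E_{l,i}\le\frac1n\dim E_l$. Therefore
\begin{equation}\label{eq:local}
 D_k(X_k\cap X_l)\approx E_{l,i},\qquad
 \dim\Bigl(E_l\big/\bigoplus_iE_{l,i}\Bigr)=O(n\delta).
\end{equation}
Every active $l\ne k$ lies in some $T_0$, so the second relation holds
for all such $l$. Sums and intersections of the spaces
$\bigoplus_iE_{l,i}$ are computed file by file, and the files are
symmetric. Hence each bounded expression in the $E_{l,i}$ has its model
dimension, up to $O(\delta)$. In the model $E_J=\sum_{l\in J}E_l$, so
\begin{equation}\label{eq:zeta}
 \zeta=O(\delta).
\end{equation}

Next we decompose $W_i$. Let $T$ range over the subsets of
$[L]\setminus\{k\}$ of size $a-1$ or $a$. For $|T|=a$, put
$W^T=\bigcap_{l\in T}E_{l,i}$. For $|T|=a-1$, let $W^T$ be a complement,
inside $\bigcap_{l\in T}E_{l,i}$, of $\sum_{T'\supsetneq T}W^{T'}$. By the
model, $\dim W^T\approx u_{|T|}$ and $\sum_TW^T\approx W_i$. After
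shrinking these spaces by $O(\delta)$, their sum is direct, and
\[
 W_i\approx\bigoplus_TW^T,\qquad
 E_{J,i}\approx\bigoplus_{T\cap J\ne\emptyset}W^T .
\]
Let $\pi_T:W_i\to W^T$ be the projection along the other summands and a
fixed complement of their sum.

Choose $T_0\supseteq T$. Since $D_k$ is injective, \eqref{eq:local} gives
\[
 W^T\lesssim D_k\Bigl(X_k\cap\bigcap_{l\in T}X_l\Bigr)
 \subseteq Z_k+\bigcap_{l\in T}Z_l .
\]
So there is a linear map $s_T:W^T\to\bigcap_{l\in T}Z_l$ that agrees with
the identity modulo $Z_k$ on a subspace of codimension $O(\delta)$.

Let $|I|\le2n/3$. Put $J=[L]\setminus(T\cup\{k\})$ and
$H_T=Z_k+\sum_{l\in J}Z_l+W_I$. By \eqref{eq:background} and
\eqref{eq:zeta}, $W_i\cap H_T\approx E_{J,i}$, and $\pi_T$ has rank
$O(\delta)$ on this space. After changing $\pi_T$ by a map of rank
$O(\delta)$, we can therefore extend it to a map $\phi_T$ from the
ambient space to $W^T$ that vanishes on $H_T$. Set
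\[
 \Theta=\sum_Ts_T\phi_T .
\]
For an active user $l$, the term indexed by $T$ has its image in $Z_l$ if
$l\in T$, and it kills $Z_l$ if $l\notin T$. Every term kills $W_I$. Thus
$\Theta$ is a separator. On $W_i$ and modulo $Z_k$, we have
$\Theta\approx\sum_T\pi_T\approx1$. Hence $\theta=O(\delta)$.

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We have shown that $\theta+\zeta\le C'(\theta+\zeta+\lambda)/n$, where
$C'$ depends only on $K$. For $n\ge2C'$, this gives
$\theta\le2C'\lambda/n$. In (A) and (B) it follows that $\theta=0$, and
Lemma~\ref{lem:grid} applied to \eqref{eq:system} gives $\sigma_0\ge0$.
In (C) we have $\theta=O(1/n)$. The second part of Lemma~\ref{lem:grid},
with $r'=1/n$, gives $\sigma_0\ge-1/n-O(1/n^2)$.
\end{proof}

\subsection{Completion of the Linear Tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The codes in Section~\ref{sec:codes} are linear, and those for $N\ge3$
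and $t\le K-2$ are masked. Theorem~\ref{thm:general} covers the first
edge and the vertices $t\in\{0,1,K-2,K-1\}$.

For $2\le t\le K-3$, use setting (A) with $a=t$ and $b=K-1-t$. At
$M=M_t$ we have $\mu/n=a/(b+1)$. Proposition~\ref{prop:linear} gives
$\binom{a+1}2\eps\ge ab/2$, that is, $R\ge1+b/(a+1)=R_t$. This proves
(a). Settings (B) and (C), with $a+b=K$, prove (b) and (c).
\end{proof}

\section{Conclusion}

For every number of users and files, apart from $N=K=3$, the first and
last edges of the polygon are optimal among all secure codes. A new
two-file code completes the tradeoff for four users and two files. For
large libraries, every vertex is optimal among linear codes, and every
inner edge is optimal among masked linear codes.

These results fall short of the full tradeoff for general $K$. We have
not proved that the inner edges are optimal for nonlinear codes, even for
four users and many files. Our argument for those edges adds and
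intersects subspaces, so it does not apply to such codes. For unmasked
linear codes, a memory gap of at most $\frac2{b(b+1)}+O(1/N)$ remains in
the interior of each inner edge. Its constant part comes from the one
user that must deviate in setting (C).

\end{document}
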